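# Heisenberg-limited spin squeezing in minimal time in bosonic Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to leading order, the shortest time in which $N$ atoms in a bosonic Josephson junction with fixed interaction $U$ and controllable linear couplings can be spin squeezed. Evolution around the unstable point is known to squeeze at the rate $NU$, but only down to $\xi_S^2\sim N^{-1/2}$. Emulated two-axis countertwisting reaches $\xi_S^2\simeq 4/N$, but at two thirds of that rate. We prove that this trade-off can be avoided: for large $N$, a state with $\xi_S^2\le 2.9/N$ can be prepared in a time $NUt=\ln N+O(\ln\ln N)$, and any smaller gain $G=\xi_S^{-2}$ in a time $NUt=\ln G+O(\ln\ln N)$. An exact inequality shows that no control improves the leading term. For odd $N$ the same protocol comes within any fixed factor larger than one of the best squeezing of any quantum state. The results are analytical and hold for the full many-body dynamics.

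## I. Introduction

Collisions in a two-mode condensate entangle the atoms and can reduce the phase noise of an interferometer below that of independent particles [1,2]. The interaction is weak and its action competes with losses. One therefore wants to know both how much squeezing a given nonlinearity can produce and how soon.

Juliá-Díaz *et al.* [3] studied a coherent state placed at the unstable point of the two-site Bose-Hubbard model, a scheme now called twist-and-turn (see also [4–6]). Within a parabolic approximation they found exponentially fast squeezing, ending at $\xi_S^2\simeq 2\sqrt{2/(N\Lambda)}$, where $\Lambda=NU/(2J)$ and $J$ is the hopping. The rate is largest for $\Lambda=2$, where $\xi_S^2\simeq e^{-NUt}$. The process stops because the state bends along the curved separatrix.

Liu *et al.* [7] showed that fast rotations turn the same interaction into two-axis countertwisting (TACT). Its separatrices are great circles, and it reaches $\xi_S^2\simeq4/N$ [8] at $NUt\simeq\frac32\ln N$. Opatrný identified $NU$ as the largest squeezing rate for nearly Gaussian states [9]. In the work closest to the present one, he showed numerically that time is saved by switching from twist-and-turn to TACT before the bending matters [10]. Optimized pulses have also been explored [11–13]. The rigorous bound available for general two-body Hamiltonians gives only $NUt\gtrsim1$ at the Heisenberg limit [14].

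Here we show that twist-and-turn can be kept on for almost the whole evolution, long after its squeezing has been lost. The state then lies along a very thin but bent arc. We straighten this arc and redistribute the probability along it in an additional time $NUt=O(\ln\ln N)$.

Section II states the result and derives the bounds obeyed by every protocol. Section III sets up a semiclassical expansion with error estimates. Sections IV and V treat the fast stage and the correcting stages, which are combined in Sec. VI. Section VII compares the outcome with other methods, and Sec. VIII concludes.

## II. Controlled Bose-Hubbard Hamiltonian and limits on squeezing

In terms of the pseudo-spin $\hat{\mathbf J}$, of length $j=N/2$, the Hamiltonian is

$$H(t)=U\hat J_z^2+\mathbf B(t)\cdot\hat{\mathbf J}.\tag{1}$$

The interaction $U>0$ is fixed. The field $\mathbf B(t)$ describes the amplitude and phase of the linear coupling and the bias. It is piecewise continuous and otherwise unrestricted. The model of Ref. [3] has $\mathbf B=(-2J,0,0)$. The initial state is coherent.

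### A. Squeezing parameter and minimal time

We use the Wineland parameter [2],

$$\xi_S^2=\frac{N\min_{\mathbf n\perp\langle\hat{\mathbf J}\rangle}{\rm Var}(\mathbf n\cdot\hat{\mathbf J})}{|\langle\hat{\mathbf J}\rangle|^2},$$

where $\mathbf n$ is a unit vector. Let $T_N(G)$ be the infimum, over all controls, of the time needed to reach $\xi_S^{-2}\ge G$. Define also

$$c_*=\inf_\chi I[\chi],\qquad I[\chi]=\frac{4\int_{-\pi}^{\pi}\chi'^2\,d\varphi}{\left(\int_{-\pi}^{\pi}\chi^2\cos\varphi\,d\varphi\right)^2},\tag{2}$$

where $\chi$ is real, $\int\chi^2=1$ and $\chi(\pm\pi)=0$. The trial function $\chi\propto\cos\frac\varphi2+\frac16\cos\frac{3\varphi}2$ gives $c_*\le185/64<2.9$.

**Main result.** *For every $c>c_*$ there are constants $C$ and $N_0$ such that, for $N\ge N_0$ and $1\le G\le N/c$,*

$$\ln G-\frac1N\ \le\ NU\,T_N(G)\ \le\ \ln G+C\ln\ln N.\tag{3}$$

*For odd $N$ the constant $c_*$ cannot be lowered, because every state satisfies*

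$$N\xi_S^2\ge c_*\frac{N^2}{(N+1)^2}.\tag{4}$$

The two lower bounds are derived next. The upper bound occupies Secs. III–VI.

### B. Maximal speed of squeezing

Write $\langle\hat{\mathbf J}\rangle=\mu\mathbf e$ with $|\mathbf e|=1$, and set $\nu=j^2-\mu^2$. Let $\Gamma$ be the symmetrized covariance matrix of $\hat{\mathbf J}$. Its trace is $D=j+\nu$, so that $D^2-\mu^2=\nu(\nu+N+1)$.

Choose an orthonormal frame $(\mathbf e,\mathbf b,\mathbf m)$ with $\mathbf m$ perpendicular to the $z$ axis. The field $\mathbf B$ does not change $\mu$. Since $i[\hat J_z^2,\mathbf e\cdot\hat{\mathbf J}]$ is minus the anticommutator of $\hat J_z$ and $(\mathbf e_z\times\mathbf e)\cdot\hat{\mathbf J}$, and $\langle\hat J_m\rangle=0$, we have

$$|\dot\nu|\le4U\mu\,|\Gamma_{zm}|.$$

The Cauchy-Schwarz and Robertson-Schrödinger inequalities give $\Gamma_{em}^2\le\Gamma_{ee}\Gamma_{mm}$ and $\Gamma_{bm}^2\le\Gamma_{bb}\Gamma_{mm}-\mu^2/4$. The $z$ axis lies in the $(\mathbf e,\mathbf b)$ plane, and therefore

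$$\Gamma_{zm}^2\le\Gamma_{em}^2+\Gamma_{bm}^2\le(D-\Gamma_{mm})\Gamma_{mm}-\frac{\mu^2}4\le\frac{D^2-\mu^2}4 .$$

Thus $\dot\nu\le NU\sqrt{\nu(\nu+N+1)}$. With $\nu(0)=0$ this integrates to $\nu\le(N+1)\sinh^2(NUt/2)$.

The extreme transverse variances obey $V_-V_+\ge\mu^2/4$ and $V_-+V_+\le D$. Hence $\mu^2/V_-\le2\big(D+\sqrt{D^2-\mu^2}\big)$. Inserting the bound on $\nu$,

$$\xi_S^{-2}(t)\le1+\left(1+\frac1N\right)\left(e^{NUt}-1\right).\tag{5}$$

This holds for every $N$, every time and every control, and implies the left inequality in Eq. (3). It extends the Gaussian rate of Ref. [9] to arbitrarily non-Gaussian evolutions.

### C. Maximal squeezing for odd $N$

Take the mean spin along $x$ and the squeezed direction along $z$. Let $c_m$ be the amplitudes in the $\hat J_z$ basis, and put $\bar c_m^2=(|c_m|^2+|c_{-m}|^2)/2$ with $\bar c_m\ge0$. Then

$$V_-=\sum_m m^2\bar c_m^2,\qquad \mu\le\left(j+\tfrac12\right)\sum_m|c_mc_{m+1}|\le\left(j+\tfrac12\right)\sum_m\bar c_m\bar c_{m+1}.$$

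The function $\chi=(2\pi)^{-1/2}\sum_m\bar c_me^{im\varphi}$ is real and normalized. It vanishes at $\pm\pi$ because $m$ is half-integer. The first and last sums above equal $\int\chi'^2$ and $\int\chi^2\cos\varphi$, which proves Eq. (4).

## III. $1/N$ expansion with error estimates

We set

$$h=[j(j+1)]^{-1/2}<2/N,\qquad \mathbf R=(X,Y,Z)=h\hat{\mathbf J},\qquad \ell=\ln N.$$

From now on $N$ is large, and $C$ denotes constants independent of $N$.

To a smooth function $f$ of $\mathbf r=(x,y,z)$ we associate the symmetrically ordered operator ${\rm Op}(f)$, defined by ${\rm Op}(e^{i\mathbf k\cdot\mathbf r})=e^{i\mathbf k\cdot\mathbf R}$ [15]. The Poisson bracket is $\{f,g\}=\mathbf r\cdot(\nabla f\times\nabla g)$. On the unit sphere we write $x+iy=\sqrt{1-z^2}\,e^{i\varphi}$, so that $\{\varphi,z\}=1$. We also use $u=\tan(\varphi/2)$.

### A. Effective Hamiltonians

Let $\mathcal H_\tau(\mathbf r)$ be a real polynomial of degree at most two, with piecewise continuous coefficients, and consider

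$$ih\,\partial_\tau\psi={\rm Op}(\mathcal H_\tau)\psi.\tag{6}$$

Because $\mathbf R^2=1$, its quadratic part can be replaced by $\sum_i\lambda_i(\mathbf n_i\cdot\mathbf r)^2$ with unit vectors $\mathbf n_i$ and $\lambda_i\ge0$. Each term is generated by the interaction in Eq. (1) between two fast rotations [7,10]. At fixed $N$ the Trotter formula therefore reproduces Eq. (6) to any accuracy, at a cost in physical time of

$$NU\,dt=Nh\sum_i\lambda_i\,d\tau\le2\sum_i\lambda_i\,d\tau.\tag{7}$$

The parameter $\xi_S^2$ is continuous where $\langle\hat{\mathbf J}\rangle\neq0$, so it is enough to construct a protocol for Eq. (6). We call a control *short* if its coefficients are bounded independently of $N$ and its duration is $O(\ln\ell)$. A short control costs $NUt=O(\ln\ln N)$.

### B. Operator estimates

Let $\|f\|$ be the $C^k$ norm on the ball $|\mathbf r|\le2$, for a fixed and sufficiently large $k$. Appendix A shows that, in operator norm,

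$$\begin{aligned}
{\rm Op}(f)&=O(\|f\|),\\
{\rm Op}(f){\rm Op}(g)&={\rm Op}\big(fg+\tfrac{ih}2\{f,g\}\big)+O(h^2\|f\|\|g\|),\\
[{\rm Op}(f),{\rm Op}(g)]&=ih\,{\rm Op}(\{f,g\})+O(h^3\|f\|\|g\|),\\
{\rm Op}(f)&=O(h^2\|f\|)\quad\text{if $f=0$ on the unit sphere.}
\end{aligned}\tag{8}$$

An $N$-dependent function is called *tame* if each of its $C^k$ norms is bounded by a power of $\ell$. A quantity is *negligible* if it is $O(N^{-n})$ for all $n$. For a function we require this of each derivative too. We write $\tilde O(h^a)$ for $O(h^a\ell^C)$. Two consequences of Eq. (8) will be needed.

*Locality.* Suppose that the probability of $1-X>\kappa$ in the state $\psi$ is negligible, and that $f$ vanishes on the cap $1-x<2\kappa$ of the sphere. Insert $\vartheta(X)$, where $\vartheta$ is a smooth cutoff equal to one for $1-x\le\kappa$ and to zero for $1-x\ge3\kappa/2$. Both $f\vartheta$ and $\{f,\vartheta\}$ vanish on the sphere, so

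$${\rm Op}(f)\psi=O(h^2\kappa^{-C}\|f\|).\tag{9}$$

Within this error a function need only be specified on the cap.

*Propagation.* Let $\mathcal U$ be the propagator of a short control and $\Phi$ its classical flow. The flow preserves $|\mathbf r|$. By Gronwall's inequality its derivatives grow at most exponentially in $\tau$, so it is tame.

For tame $f$, let $f_\tau$ be $f$ composed with the flow from time $\tau$ to the end. Then $\partial_\tau f_\tau+\{f_\tau,\mathcal H_\tau\}=0$. By the third line of Eq. (8), the Heisenberg derivative of ${\rm Op}(f_\tau)$ is $\tilde O(h^2)$. Integration gives the Egorov estimate (cf. [16])

$$\mathcal U^\dagger{\rm Op}(f)\,\mathcal U={\rm Op}(f\circ\Phi)+\tilde O(h^2).\tag{10}$$

## IV. Fast evolution around the unstable point

The first stage uses

$$\mathcal H=z^2+x,$$

starting from the coherent state along $+x$. Up to a rotation by $\pi$ about $z$, this is the configuration of Ref. [3] with $\Lambda=Nh\simeq2$. By Eq. (7) it costs $NUt\le2\tau$.

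The point $x=1$ is a saddle with unit exponents, and its unstable curve is $z=\sin\varphi$. We use the following normal-form theorem [17]: near a nondegenerate saddle, an analytic Hamiltonian with one degree of freedom is an analytic function of the product of two suitable analytic canonical coordinates. Here it gives $\{s,q\}=1$ and $\mathcal H=1+F(sq)$ on a fixed cap, with $F(0)=0$, $F'(0)=1$ and

$$s=\frac{z+y}{\sqrt2}+O(y^2+z^2),\qquad q=\frac{z-y}{\sqrt2}+O(y^2+z^2).$$

The unstable curve is $q=0$. For some analytic function $\omega$,

$$\{s,\mathcal H\}=s+\omega s(\mathcal H-1),\qquad\{q,\mathcal H\}=-q-\omega q(\mathcal H-1).\tag{11}$$

We extend these functions smoothly and put $S={\rm Op}(s)$ and $Q={\rm Op}(q)$. The length of the packet is measured by

$$\sigma=\sqrt h\,e^{\tau},$$

and we consider times for which $\sigma\le1/\ell$.

### A. Length of the packet

Let $c_n$ now be the amplitudes in the basis $|n\rangle$ with $\hat J_x=j-n$. The generator $h\hat J_z^2+\hat J_x$ couples $n$ only to $n$ and $n\pm2$. The matrix element between $n$ and $n+2$ has modulus

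$$H_n=\tfrac h4\sqrt{(n+1)(n+2)(N-n)(N-n-1)}\le\tfrac12\left(n+\tfrac32\right).$$

Take weights $w_n=e^{\beta(n+1)}$, for which $w_{n+2}-w_n=2\sinh\beta\,\sqrt{w_nw_{n+2}}$. The probability current from $n$ to $n+2$ is at most $2H_n|c_nc_{n+2}|$, and $H_n+H_{n-2}\le n+1$. Hence

$$\frac d{d\tau}\sum_nw_n|c_n|^2\le(\dot\beta+2\sinh\beta)\sum_n(n+1)w_n|c_n|^2 .$$

The right side vanishes for $\tanh(\beta/2)=e^{-2\tau}/2$. This choice has $e^{\beta(0)}=3$ and $\beta\ge e^{-2\tau}$. Since $1-X\le h(n+1)$,

$$\left\langle e^{(1-X)/\sigma^2}\right\rangle\le27\tag{12}$$

for every normalized solution that starts in the span of $|0\rangle$ and $|2\rangle$. Thus Eq. (9) applies whenever $\kappa$ is at least a fixed multiple of $\sigma^2\ell^2$. In particular Eq. (11) can be used on these solutions with an error $O(h^2)$.

### B. Transverse fluctuations

For a solution $\phi$ and a family of operators $\mathcal A(\tau)$, Duhamel's formula gives

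$$\|\mathcal A(\tau)\phi(\tau)\|\le\|\mathcal A(0)\phi(0)\|+\int_0^\tau\left\|\left(\dot{\mathcal A}+\tfrac1{ih}[\mathcal A,{\rm Op}(\mathcal H)]\right)\phi\right\|d\tau'.\tag{13}$$

Let $\phi$ be any of the solutions covered by Eq. (12), and let $E={\rm Op}(\mathcal H)-1$. Initially $Y\phi$ and $Z\phi$ are $O(\sqrt h)$, and quadratic expressions in $Y,Z$ give $O(h)$. Therefore $Q\phi(0)=O(\sqrt h)$, and the conserved norm $\|E\phi\|$ is $O(h)$.

For $\mathcal A=e^\tau Q$, Eqs. (8) and (11) bound the integrand in Eq. (13) by $Ce^{\tau'}h$. Consequently

$$\|Q\phi\|\le C\big(\sqrt h\,e^{-\tau}+h\big)\le Ch/\sigma.\tag{14}$$

Now let $\psi$ be the solution starting from $|0\rangle$. The vector $E\psi$ is also a solution. It starts in the span of $|0\rangle$ and $|2\rangle$ and has norm $O(h)$, so Eq. (14) gives $\|QE\psi\|\le Ch^2/\sigma$. Moreover $\{\omega q,\mathcal H\}$ is a smooth multiple of $q$. The product rule then yields

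$$\|{\rm Op}(\omega q(\mathcal H-1))\psi\|\le C\left(\|QE\psi\|+h\|Q\psi\|+h^2\right)\le Ch^{3/2}e^{-\tau}.$$

Finally take $\mathcal A=e^{-\tau}S+ie^\tau Q$. Since $(Y+iZ)|0\rangle=0$, we have $\mathcal A(0)|0\rangle=O(h)$. The integrand in Eq. (13) is at most $C(he^{-\tau'}+h^{3/2})$, so $\mathcal A\psi=O(h)$ throughout. Equivalently,

$$Q\psi=\frac{ih}{\sigma^2}S\psi+O(h^{3/2}/\sigma).\tag{15}$$

The state is thus a minimum-uncertainty packet in the curved coordinates $(s,q)$, far beyond the time at which the parabolic approximation fails.

### C. Expectation values

Assume now that $\ell^{-C}\le\sigma\le\ell^{-2}$. By Eqs. (9) and (12), tame functions matter only in the box $|s|,|q|\le\sigma\ell$.

For real tame $g$, the product rule gives ${\rm Op}(gq)\psi=\big[{\rm Op}(g)Q-\frac{ih}2{\rm Op}(\partial_sg)\big]\psi+\tilde O(h^2)$. With Eq. (15) this becomes

$$h^{-1}{\rm Op}(gq)\psi=i\,{\rm Op}(\mathcal Dg)\psi+\tilde O(\sqrt h),\qquad\mathcal Dg=\frac{sg}{\sigma^2}-\frac12\partial_sg.\tag{16}$$

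Both ${\rm Op}(gq)$ and ${\rm Op}(\mathcal Dg)$ are Hermitian. Taking the scalar product with $\psi$ and separating real and imaginary parts,

$$h^{-1}\langle{\rm Op}(gq)\rangle=\tilde O(\sqrt h),\qquad\langle{\rm Op}(\mathcal Dg)\rangle=\tilde O(\sqrt h).\tag{17}$$

The second relation is Stein's characterization of a Gaussian [18]. Given a real tame $f$, let $\bar f$ be the average of $f(s,0)$ over $|s|\le\sigma\ell$ with weight $e^{-s^2/\sigma^2}$, and put

$$g(s)=2e^{s^2/\sigma^2}\int_s^{\sigma\ell}\left[f(s',0)-\bar f\right]e^{-s'^2/\sigma^2}ds'.$$

Then $\mathcal Dg=f(s,0)-\bar f$. Also $|g|\le C\sigma\sup|f|$, where for $s<0$ one uses that the integral over the whole interval vanishes. The differential equation then shows that $g$ is tame. The difference $f(s,q)-f(s,0)$ is a tame multiple of $q$. Equation (17) therefore gives

$$\langle{\rm Op}(f)\rangle=\frac1{\sqrt\pi}\int_{-\ell}^{\ell}f(\sigma\zeta,0)\,e^{-\zeta^2}d\zeta+\tilde O(\sqrt h).\tag{18}$$

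## V. Straightening and reshaping the packet

What remains is a classical problem. We need a short control that carries the curve $q=0$ onto the equator with negligible error, and that places its points at prescribed longitudes.

### A. Response of a curve to a weak coupling

Consider

$$\mathcal H_\tau=z\,[v_0(\tau)+v_1(\tau)x+v_2(\tau)y]+a(\tau)x,\qquad0\le\tau\le T,\tag{19}$$

with $T$ and the $v_i$ bounded by fixed constants. For $a=0$ the equator is invariant. Its points move with the flow $M_\tau$ of $\dot\varphi=v_0+v_1\cos\varphi+v_2\sin\varphi$, which is a Möbius map of $e^{i\varphi}$.

Let $\Omega$ be a domain of complex angles on which all $M_\tau$ are holomorphic, with $|e^{\pm iM_\tau}|\le K$ and $|M_\tau'|^{\pm1}\le K$ for some $K\ge2$. Let $\Omega'$ consist of the points of $\Omega$ farther than $4/K$ from its boundary. Take a curve $z=f(\varphi)$ with $f$ holomorphic on $\Omega$. Suppose that $|f|\le\eta$, $|a|\le\eta$, and that $K^5\eta$ is below a small constant.

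Appendix B shows that for $\theta\in\Omega'$ the flow takes $(\theta_0,f(\theta_0))$ to $\big(M_T(\theta),\tilde f(\theta)/M_T'(\theta)\big)$, where $\theta_0(\theta)$ is holomorphic and injective, and

$$\begin{aligned}
\theta_0(\theta)&=\theta+O(K^8\eta^2),\\
\tilde f(\theta)&=f(\theta)-\int_0^Ta(\tau)\,\partial_\theta\cos M_\tau(\theta)\,d\tau+O(K^{11}\eta^3).
\end{aligned}\tag{20}$$

### B. Straightening the separatrix

In this stage $\mathcal H_\tau=yz+a(\tau)x$, that is, TACT with a weak coupling. The map $M_\tau$ is the dilation $u\mapsto e^\tau u$. The dynamics commutes with $(\varphi,z)\mapsto(-\varphi,-z)$, so all the curves below are odd.

We first set $a=0$ for a fixed time $L_0$. The equations of motion are

$$\dot u=u\,\frac{1-2z^2}{\sqrt{1-z^2}},\qquad\dot z=-z\sqrt{1-z^2}\cos\varphi.$$

Start on $z=\sin\varphi$ with complex $|u_0|\le e^{-L_0}/3$. For $|u|\le1/2$ one has ${\rm Re}\cos\varphi\ge3/5$. For large $L_0$ it follows that $|z|\le Ce^{-L_0}e^{-\tau/2}$ and $u=e^\tau u_0[1+O(e^{-2L_0})]$. By Rouché's theorem the image contains a holomorphic graph $z=f$ over the disc $|u|<1/4$. Its size $\epsilon=\sup|f|$ can be made smaller than any given constant.

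Next we construct a step of fixed duration that squares $\epsilon$. The coupling cancels the low Taylor coefficients of $f$, and the dilation damps the others. This alternation is modelled on the method of Lebeau and Robbiano for the heat equation [19].

Write $f=\partial_\varphi\sum_{m\ge1}W_mu^{2m}$. Cauchy's estimate gives $|W_m|\le C16^m\epsilon$. We also have

$$\cos M_\tau=1+2\sum_{m\ge1}(-1)^me^{2m\tau}u^{2m}.$$

Let $a$ vanish for $\tau>1$, and put $\lambda=e^{2\tau}$. The first $k$ coefficients of the linear part of Eq. (20) cancel if

$$\int_1^{e^2}a\,\lambda^{m-1}d\lambda=(-1)^mW_m,\qquad m=1,\dots,k.\tag{21}$$

Solve these equations with a polynomial in $\lambda$ of degree $k-1$, expanded in the orthonormal Legendre polynomials of $[1,e^2]$. The coefficients and maxima of those polynomials grow at most exponentially with the degree. Hence $|a|\le A^k\epsilon$, with an absolute constant $A\ge2$.

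Let the step last $L=2\ln A$. The linear part of $\tilde f$ is holomorphic on $|u|<1/4$, is bounded there by $CA^k\epsilon$, and is $O(u^{2k+1})$. By the Schwarz lemma it is at most $CA^ke^{-2kL}\epsilon=CA^{-3k}\epsilon$ on $|u|<e^{-L}/4$.

Apply Eq. (20) with $\Omega=\{|u|<e^{-L}/2\}$ and $\eta=A^k\epsilon$. Take for $K$ a constant so large that $\Omega'$ contains $|u|<e^{-L}/4$. The new curve is again a graph over $|u|<1/4$, of size

$$\epsilon'\le C\left(A^{-3k}\epsilon+A^{3k}\epsilon^3\right).$$

Choosing $A^k\le\epsilon^{-1/3}<A^{k+1}$ gives $\eta\le\epsilon^{2/3}$, so that Eq. (20) is indeed applicable, and

$$\epsilon'\le C\epsilon^2.\tag{22}$$

After $O(\ln\ell)$ steps, $\epsilon\le e^{-\ell^2}$. The whole stage is a short control. We call its flow $\Phi_1$.

Let $s(u)$ be the initial coordinate of the point that arrives at $u$. It is a composition of injective holomorphic maps on $|u|<1/4$, and $s(0)=0$. Each step multiplies $b=s'(0)$ by a factor between $e^{-L}/2$ and $1$, so

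$$\ell^{-C}\le b\le1.$$

By Koebe's one-quarter theorem the inverse $u(s)$ is holomorphic for $|s|<b/16$, where it is bounded by $1/4$. Cauchy's estimates then give, for $|s|\le b/32$,

$$z\circ\Phi_1(s,0)\ \text{is negligible},\qquad u(s)=\frac sb+O\!\left(\frac{s^2}{b^2}\right).\tag{23}$$

### C. Moving points along the equator

The dilations alone produce only the family of profiles that TACT produces. To do better we need general deformations of the equator. We show that, for any smooth orientation-preserving diffeomorphism $\Psi$ of the circle and any $\delta>0$, there is a short control whose flow acts as

$$(\varphi,0)\mapsto\big(\Psi_N(\varphi),\ \text{negligible}\big),\qquad\|\Psi_N-\Psi\|_{C^2}\le\delta.\tag{24}$$

We bend the equator, twist it and flatten it again. Generating transport by conjugating a kinetic term with phases is an idea from bilinear control theory [20]. What is needed in addition here is a return to the equator with negligible error within a time $O(\ln\ell)$.

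*A loop of Möbius maps.* Define $M_\tau$ by

$$e^{iM}=\frac{w+\rho}{1+\rho w},\qquad w=e^{i(\theta+\alpha)},$$

where $(\rho,\alpha)$ follows the path $(0,0)\to(\rho_0,0)\to(\rho_0,2\pi)\to(0,2\pi)$ at unit speed, with $\rho_0\le1/2$. This is the equatorial flow of a Hamiltonian of the form (19) with bounded $v_i$, and it ends at the identity.

Let $a=\sum_{m\neq0}a_me^{-im\alpha}$ on the middle leg and $a=0$ elsewhere. On that leg $\cos M=\rho_0+(1-\rho_0^2)\sum_{m\ge1}(-\rho_0)^{m-1}\cos m(\theta+\alpha)$, so

$$\int a\,\partial_\theta\cos M\,d\tau=\pi(1-\rho_0^2)\sum_{m\neq0}im(-\rho_0)^{|m|-1}a_me^{im\theta}.\tag{25}$$

*Flattening a closed curve.* Let $f$ be periodic, real on the real axis and of zero mean, with $|f|\le\epsilon$ in the strip $|{\rm Im}\,\theta|<\Delta$. Take $\Delta\le2$ and $d>0$ with $\Delta-3d\ge1$, and set $\rho_0=e^{-(\Delta-d)}$.

Choose the $a_m$ so that Eq. (25) equals $f$. Then $|a_m|\le C\epsilon e^{-d|m|}$ and $|a|\le C\epsilon/d$. In the strip of half-width $\Delta-2d$, both $|1+\rho w|$ and $|1+\rho/w|$ are at least $1-e^{-d}$, so we may take $K=Cd^{-2}$.

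If $\epsilon d^{-11}$ is small, Eq. (20) applies. In the strip of half-width $\Delta-3d$ the new curve has size

$$\epsilon'\le Cd^{-25}\epsilon^3,$$

and the longitudes have moved by $O(d^{-18}\epsilon^2)$. The mean remains zero, because Hamiltonian flows conserve $\oint z\,d\varphi$.

We iterate as in the Newton scheme of KAM theory, with $\Delta_0=2$ and $d_n=2^{-n}/6$, so that $\Delta_n>1$ for all $n$. If $\epsilon_0$ is below a fixed constant, induction gives $\epsilon_n\le\epsilon_0^{2^n}$. After $O(\ln\ell)$ loops the curve is negligible. The total displacement in longitude is $O(\epsilon_0^2)$ in the strip $|{\rm Im}\,\theta|<1/2$, uniformly in $N$.

*An elementary move.* Let $V$ be a real trigonometric polynomial of zero mean, and let $\eta$ be small. By Eqs. (20) and (25), one loop with $\rho_0=e^{-4}$ bends the equator into $z=\eta V+O(\eta^3)$ for $|{\rm Im}\,\varphi|<3$, and changes the longitudes by $O(\eta^2)$. Next apply $\mathcal H=z^2/2$ for unit time, which maps $\varphi$ to $\varphi+z$. Then flatten the resulting curve, for which $\epsilon_0=O(\eta)$.

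The equator returns to itself up to a negligible error, and

$$\varphi\mapsto\varphi+\eta V(\varphi)+O(\eta^2).\tag{26}$$

The remainder is bounded in a fixed strip, and hence in $C^2$, uniformly in $N$. A constant term in $V$ is supplied by a rotation about $z$.

*Composition.* The path $(1-\lambda)\,{\rm id}+\lambda\Psi$, $0\le\lambda\le1$, is the flow of a smooth time-dependent vector field. Approximate this field in $C^2$ by trigonometric polynomials that are piecewise constant in $\lambda$. Equation (26) is an Euler step for such a field and for the variational equations of the first two derivatives. A number of moves that depends on $\Psi$ and $\delta$, but not on $N$, therefore achieves the accuracy in Eq. (24). Each move is tame, so the negligible errors left by earlier moves stay negligible. This proves Eq. (24).

## VI. Attainable squeezing and preparation time

### A. Heisenberg regime

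Fix $c>c_*$. Define $\chi_0\ge0$ by $\chi_0^2\,d\varphi=\pi^{-1/2}e^{-u^2}du$. This function is positive in $(-\pi,\pi)$ and vanishes to all orders at the endpoints.

There is a smooth normalized $\chi$ with $I[\chi]<c$ that is positive in $(-\pi,\pi)$ and equals $\chi_0$ near $\pm\pi$. To find it, approximate the modulus of a near-minimizer of Eq. (2), in the Sobolev space $H^1$, by a smooth $\chi_1\ge0$ of compact support. Add $\chi_0[\varepsilon+(1-\varepsilon)\vartheta]$, where $\vartheta$ is a narrow cutoff equal to one near $\pm\pi$. This addition can be made arbitrarily small in $H^1$. Finally rescale $\chi_1$ to restore the norm.

Matching cumulative distributions gives a smooth diffeomorphism $\Psi$, equal to the identity near $\pm\pi$, that carries $\chi_0^2\,d\varphi$ to $\chi^2d\varphi$.

The protocol is:

1. Evolve with $z^2+x$ until $\sigma=b\,\ell^{-3}$.
2. Apply the straightening control of Sec. V B.
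3. Evolve with $yz$ for a time $3\ln\ell$.
4. Apply the control of Eq. (24).

Stage 1 costs $NUt\le\ln(\sigma^2/h)\le\ln N$. Stages 2–4 together form a short control, with propagator $\mathcal U$ and flow $\Phi$. The total time therefore satisfies

$$NUt\le\ln N+C\ln\ln N.\tag{27}$$

By Eqs. (23) and (24), $\Phi$ takes the point $(s,q)=(\sigma\zeta,0)$, $|\zeta|\le\ell$, to negligible $z$. Up to a negligible error its longitude is

$$\Theta_N(\zeta)=\Psi_N\big(2\arctan u_N(\zeta)\big),\qquad u_N(\zeta)=\ell^3u(\sigma\zeta).$$

Here $u_N-\zeta=O(1/\ell)$, together with its first two derivatives.

In the box $|s|,|q|\le\sigma\ell$ we can thus write $z\circ\Phi=gq+\text{negligible}$, with $g$ tame. Because $\Phi$ preserves area, $g(\sigma\zeta,0)=\sigma/\Theta_N'(\zeta)$ up to a negligible error. On $q=0$, to the same accuracy,

$$\mathcal Dg=\frac{\zeta}{\Theta_N'}+\frac{\Theta_N''}{2\Theta_N'^2}.\tag{28}$$

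Equations (10) and (16) give $\hat J_z\,\mathcal U\psi=i\,\mathcal U\,{\rm Op}(\mathcal Dg)\psi+\tilde O(\sqrt h)$. Using also Eqs. (8), (17) and (18), the final state has

$$\begin{aligned}
\langle\hat J_z\rangle&=o(1),\\
\langle\hat J_z^2\rangle&=\frac1{\sqrt\pi}\int_{-\ell}^{\ell}\left(\frac{\zeta}{\Theta_N'}+\frac{\Theta_N''}{2\Theta_N'^2}\right)^2e^{-\zeta^2}d\zeta+o(1),\\
h\langle\hat J_x\rangle&=\frac1{\sqrt\pi}\int_{-\ell}^{\ell}\cos\Theta_N\,e^{-\zeta^2}d\zeta+o(1).
\end{aligned}\tag{29}$$

For small $\delta$, the expression in Eq. (28) is bounded by a fixed polynomial in $|\zeta|$. We may therefore replace $\Theta_N$ by $\Theta=\Psi(2\arctan\zeta)$ and extend the integrals to the real line, with an error $O(\delta)+o(1)$.

By construction $\chi(\Theta)^2\Theta'=\pi^{-1/2}e^{-\zeta^2}$. The logarithmic derivative of this identity shows that the bracket in Eq. (29) becomes $-\chi'/\chi$. Thus

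$$\langle\hat J_z^2\rangle=\int\chi'^2d\varphi+O(\delta)+o(1),\qquad h\langle\hat J_x\rangle=\int\chi^2\cos\varphi\,d\varphi+O(\delta)+o(1).$$

The mean spin is of order $N$ while $\langle\hat J_z\rangle=o(1)$. There is consequently a unit vector $\mathbf n\perp\langle\hat{\mathbf J}\rangle$ within $o(1/N)$ of the $z$ axis, and $\|\mathbf n\cdot\hat{\mathbf J}-\hat J_z\|=o(1)$. Since $Nh<2$, we conclude that

$$N\xi_S^2\le I[\chi]+O(\delta)+o(1)<c\tag{30}$$

for a small fixed $\delta$ and all large $N$.

### B. Smaller gains

For smaller $G$ we use only stages 1 and 2. We stop stage 1 at a time $\tau_1$ for which $\sigma\le\ell^{-B}$, with $B$ a large constant. By Eq. (12) the packet then lies in the box $|s|,|q|\le b/32$, up to a negligible probability.

In this box $z\circ\Phi_1=gq+\text{negligible}$. Since $\Phi_1$ fixes the point $x=1$, also $x\circ\Phi_1=1+yg_1+zg_2$. The functions $g,g_1,g_2$ are tame and do not depend on $\sigma$. Equation (12) gives $\langle Y^2+Z^2\rangle\le C\sigma^2$. With Eqs. (8)–(10) and (14), the final state therefore satisfies

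$$\langle Z^2\rangle^{1/2}\le\ell^{C_1}h/\sigma,\qquad\langle X\rangle\ge1-\ell^{C_1}\sigma,$$

where $C_1$ is independent of $B$. We take $B>C_1$, so that $\langle X\rangle\ge1/2$.

Both stages commute with $e^{i\pi\hat J_x}$, so the mean spin points along $x$. Hence

$$\xi_S^2\le8\,\ell^{2C_1}e^{-2\tau_1}.$$

The choice $e^{2\tau_1}=9\,\ell^{2C_1}G$ yields a gain larger than $G$ at $NUt\le\ln G+C\ln\ln N$. It is compatible with $\sigma\le\ell^{-B}$ whenever $G\le N\ell^{-B'}$, for a suitable constant $B'$.

For $N\ell^{-B'}<G\le N/c$ we have $\ln N\le\ln G+B'\ln\ln N$, and Eqs. (27) and (30) apply. This completes the proof of Eq. (3).

## VII. Comparison to other squeezing procedures

The table lists the leading large-$N$ behavior of several methods, all for the same interaction $U$.

| Method | $\xi_S^2$ | $NUt$ |
|---|---|---|
| One-axis twisting [1] | $\sim N^{-2/3}$ | $\sim N^{1/3}$ |
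| Unstable point, $\Lambda=2$ [3] | $\sim N^{-1/2}$ | $\frac12\ln N$ |
| Few optimized twists (numerical) [13] | $\sim1/N$ | $\sim N^{1/2}$ |
| Emulated TACT [7,8] | $\simeq4/N$ | $\frac32\ln N$ |
| Present protocol | $\le2.9/N$ | $\ln N$ |
| Any control, Eq. (5) | $O(1/N)$ | $\ge\ln N$ |

Relative to Ref. [3], the gain grows from order $\sqrt N$ to order $N$ in twice the time. Relative to emulated TACT, both the time and the final squeezing improve.

The second improvement comes from stage 4. If it is omitted and stage 3 is adjusted so that $u$ has variance $v$, Eq. (29) gives

$$I=\frac{1+2v+7v^2}{4v}\left[\sqrt{\frac{2\pi}v}\,e^{1/(2v)}\,{\rm erfc}\frac1{\sqrt{2v}}-1\right]^{-2}.$$

This is about $3.9$ at $v=1/5$, consistent with the estimate $4/N$ for TACT in Ref. [8].

The combined scheme of Ref. [10] was studied for $N=100$ and $600$, without a large-$N$ analysis. The following estimate is heuristic and is not used above. A switch at packet length $\sigma$ leaves a cubic bend $z\sim\sigma^3$. TACT conserves $yz$, so the final spread is $z\sim\sigma^4$. Heisenberg scaling then requires $\sigma\lesssim N^{-1/4}$, which gives $NUt\simeq\frac54\ln N$. The dilation alone reduces the bend by a fixed factor per unit time, whereas the step in Eq. (22) squares it. This is why the switch can be postponed in the present protocol.

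Finally, Eq. (3) closes the logarithmic gap between bounds and protocols pointed out in Ref. [14], for the collective Hamiltonians of Eq. (1). It does not cover the site-dependent couplings allowed there.

## VIII. Summary and conclusions

The minimal time to reach a metrological gain $G$ in a controlled bosonic Josephson junction is $[\ln G+O(\ln\ln N)]/(NU)$ for all $G\le N/c$, where $c$ is any constant above $c_*<2.9$. The initial squeezing rate at the unstable point thus sets the optimal preparation time all the way to Heisenberg scaling. For odd $N$ this range extends asymptotically to the best squeezing that any state can have.

The result is asymptotic. We have not estimated $C$ and $N_0$, which may be large, and we claim no advantage at present experimental atom numbers. The construction assumes unitary evolution and arbitrarily fast and accurate rotations.

Two questions remain open. One is whether the $\ln\ln N$ term is necessary. The other concerns even $N$, for which $\xi_S^2$ can approach $2/(N+2)$ as the contrast vanishes [21]. Our packets always vanish at the point opposite to their center, and we do not know whether the range $2<N\xi_S^2<c_*$ can be reached equally fast.

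## Appendix A: Products of symmetrically ordered operators

Let $\mathcal E(\mathbf k)=e^{i\mathbf k\cdot\mathbf R}$. For a Schwartz function $f=\int\hat f(\mathbf k)e^{i\mathbf k\cdot\mathbf r}d\mathbf k$, set ${\rm Op}(f)=\int\hat f\,\mathcal E\,d\mathbf k$.

Every component of $\mathbf R$ has norm at most one, so $\|\mathcal E(\mathbf k)\|\le e^{|{\rm Im}\,\mathbf k|}$. By the Paley-Wiener theorem, ${\rm Op}$ is a distribution supported in the unit ball and extends to all smooth functions [15]. Real functions give Hermitian operators, and ${\rm Op}(f(\mathbf n\cdot\mathbf r))=f(\mathbf n\cdot\mathbf R)$. We may cut off $f$ inside $|\mathbf r|<2$. Then $\int|\hat f|(1+|\mathbf k|)^6d\mathbf k\le C\|f\|$, which gives the first line of Eq. (8).

Put $P=1+|\mathbf k|+|\mathbf l|$. If $hP$ is below a small constant, the Baker-Campbell-Hausdorff series of SU(2) gives $\mathcal E(\mathbf k)\mathcal E(\mathbf l)=\mathcal E(\mathbf m)$, with

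$$\mathbf m=\mathbf k+\mathbf l-\tfrac h2\,\mathbf k\times\mathbf l+h^2\mathbf m_2+O(h^3P^4).$$

The cubic polynomial $\mathbf m_2$ is symmetric under $\mathbf k\leftrightarrow\mathbf l$. By Duhamel's formula, all partial derivatives of $\mathcal E$ at real arguments have norm at most one. Taylor expansion about $\mathbf k+\mathbf l$ yields

$$\begin{aligned}
\mathcal E(\mathbf k)\mathcal E(\mathbf l)&=\mathcal E(\mathbf k+\mathbf l)-\tfrac h2(\mathbf k\times\mathbf l)\cdot\nabla\mathcal E(\mathbf k+\mathbf l)+O(h^2P^4),\\
[\mathcal E(\mathbf k),\mathcal E(\mathbf l)]&=-h\,(\mathbf k\times\mathbf l)\cdot\nabla\mathcal E(\mathbf k+\mathbf l)+O(h^3P^6).
\end{aligned}$$

The terms of order $h^2$ are symmetric and cancel in the commutator. For larger $hP$ both estimates hold trivially, because the stated errors dominate every term.

Since $-(\mathbf k\times\mathbf l)\cdot\nabla\mathcal E(\mathbf k+\mathbf l)=i\,{\rm Op}(\{e^{i\mathbf k\cdot\mathbf r},e^{i\mathbf l\cdot\mathbf r}\})$, integration against $\hat f(\mathbf k)\hat g(\mathbf l)$ gives the second and third lines of Eq. (8).

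A function that vanishes on the sphere has the form $(\mathbf r^2-1)g$ with $g$ smooth, at the cost of one derivative. Because ${\rm Op}(\mathbf r^2-1)=0$ and $\{\mathbf r^2,g\}=0$, the fourth line follows from the second.

## Appendix B: Remainder in the response of a curve

In the coordinates $(\varphi,z)$, Eq. (19) reads

$$\mathcal H_\tau=z(v_0+v_1\cos\varphi+v_2\sin\varphi)+a\cos\varphi+\mathcal R,$$

$$\mathcal R=\left(\sqrt{1-z^2}-1\right)\left[z(v_1\cos\varphi+v_2\sin\varphi)+a\cos\varphi\right].$$

The canonical transformation $\varphi=M_\tau(\theta)$, $z=p/M_\tau'(\theta)$ removes the first term and leaves $a\cos M_\tau(\theta)+\mathcal R$. For $\theta\in\Omega$ and $|p|\le1/(2K)$,

$$|\mathcal R|\le CK^4\left(|p|^3+\eta|p|^2\right),\qquad|\partial_p\mathcal R|\le CK^4\left(|p|^2+\eta|p|\right),\qquad|\partial_\theta\cos M_\tau|\le K^2.$$

At distance greater than $1/K$ from the boundary, each further $\theta$ derivative costs at most a factor $K$, by Cauchy's estimate.

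Start at $(\theta_0,f(\theta_0))$, with $\theta_0$ farther than $2/K$ from the boundary. As long as $|p|\le CK^2\eta$ and $|\theta-\theta_0|<1/K$, Hamilton's equations give

$$\dot\theta=O(K^8\eta^2),\qquad\dot p=-a\,\partial_\theta\cos M_\tau(\theta)+O(K^{11}\eta^3).$$

For small $K^5\eta$ these estimates preserve both conditions up to time $T$.

The holomorphic map $\theta_0\mapsto\theta(T)$ differs from the identity by $O(K^8\eta^2)\ll1/K$. By Cauchy's estimate and the contraction principle it has a holomorphic right inverse $\theta_0(\theta)$ on $\Omega'$, which is necessarily injective.

Finally, integrate the equation for $p$ and replace the arguments of $f$ and $\partial_\theta\cos M_\tau$ by $\theta(T)$. This changes the result by $O(K^3\eta\cdot K^8\eta^2)$ and gives Eq. (20).
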